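# A short proof of Lurie's comparison theorem for (∞,2)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the counit $\mathfrak C^{\mathrm{sc}}N^{\mathrm{sc}}C\to C$ is a weak equivalence for every marked simplicial category $C$, fibrant or not. The proof uses necklaces and explicit homotopies of finite posets. The same method gives the model structure on scaled simplicial sets and its Quillen equivalence with marked simplicial categories. We then prove the rest of Lurie's comparison of models for (∞,2)-categories.

## 1. Introduction

Let $\mathbf M$ be the model category of marked simplicial sets, $\mathbf{Cat}_{\mathbf M}$ that of $\mathbf M$-enriched categories, and $\mathbf{Sc}$ the category of scaled simplicial sets. Write $\mathfrak C\dashv N$ for the scaled coherent nerve adjunction. The main result of [L] is the following.

**Theorem A** ([L, Theorem 4.2.7]). *There is a left proper combinatorial model structure on $\mathbf{Sc}$ whose cofibrations are the monomorphisms and whose weak equivalences are the maps that $\mathfrak C$ sends to weak equivalences. The adjunction $\mathfrak C:\mathbf{Sc}\rightleftarrows\mathbf{Cat}_{\mathbf M}:N$ is a Quillen equivalence.*

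It is the central part of a larger comparison, whose terms are defined in §§6–7.

**Theorem B** ([L, Theorem 0.0.3]). *There are model categories and left Quillen equivalences*
$$\mathbf{Sc}\xrightarrow{\mathfrak C}\mathbf{Cat}_{\mathbf M}\xleftarrow{\tau}\mathbf{Seg}_{\rm proj}\xrightarrow{\rm id}\mathbf{Seg}_{\rm inj}\hookrightarrow \mathrm{Fun}(\Delta^{op},\mathbf M)\xleftarrow{\mathfrak F^+}\mathbf M_{/N\Delta^{op}}\xleftarrow{\mathrm{sd}^+}\mathbf{Sc}.$$
*If $\nu$ is the right adjoint of $\tau$, there is a natural weak equivalence $\mathfrak F^+\mathrm{sd}^+X\to\nu((\mathfrak CX)^{co})$.*

Here $co$ replaces each mapping object by its opposite. This is the form proved in the body of [L]. The introduction there omits $co$ and interchanges the labels "projective" and "injective".

### Previous proofs

Lurie's proof of Theorem A takes up most of §§3–4.2 of [L]. It develops scaled anodyne maps, a model structure for locally coCartesian fibrations, a straightening theorem for these fibrations, and a scaled slice construction. It is the only proof of Theorem A that I know in the literature. Gagna, Harpaz and Lanari [GHL] give a second construction of the model structure, and use Lurie's results to identify it with his.

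Dugger and Spivak [DS1, DS2] removed straightening from the (∞,1)-categorical comparison by using necklaces. Gindi [G] and Moser, Rasekh and Rovelli [MRR] extended their method to other models of higher categories. These arguments use that the cube of paths in a necklace is contractible, and they treat the counit at fibrant categories. For scaled simplicial sets that cube is a nontrivial ∞-category.

For the rectification contained in Theorem B, see also Bergner [Be] in the (∞,1) case and Haugseng [Ha] for general enrichments.

### What is new

We prove the following directly.

**Theorem C.** *For every $C\in\mathbf{Cat}_{\mathbf M}$, the counit $\epsilon:\mathfrak CNC\to C$ is a weak equivalence.*

I have not found this statement without a fibrancy hypothesis in the literature. Sections 3–5 prove Theorems C and A. They use no straightening, no theory of fibrations or anodyne maps, and no ∞-bicategories. The work consists of contracting three explicit posets of chains.

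Section 6 treats the Segal models one simplicial degree at a time. This replaces the theory of distributors and the analysis of free enriched categories in [L, §§1–2]. Section 7 follows Lurie's argument for subdivision, which was already short.

No result of [L] is used. The inputs are model category theory and standard (∞,1)-category theory, stated where they are needed.

## 2. Standard facts

We identify posets with their nerves. A *chain* is a nonempty finite totally ordered subset.

**Marked simplicial sets** [HTT, §§3.1.3–3.1.4]. The category $\mathbf M$ is a combinatorial, cartesian, simplicial model category. Its cofibrations are the monomorphisms, and its weak equivalences are closed under filtered colimits. Its fibrant objects are the quasi-categories with their equivalences marked. A map in $\mathrm{Ho}\,\mathbf M$ from $A$ to a fibrant object is a natural equivalence class of functors inverting the marked edges. Hence:

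- **(M1)** The map $A^\flat\to A$ is an epimorphism in $\mathrm{Ho}\,\mathbf M$. Here $A^\flat$ has only its degenerate edges marked.
- **(M2)** Two maps $A\to B$ agree in $\mathrm{Ho}\,\mathbf M$ if they are joined by a simplicial homotopy $A\times\Delta^1\to B$ sending every edge $\{a\}\times\Delta^1$ to a marked edge.

Let $\mathrm{Sd}$ be barycentric subdivision. For a poset $Q$, it is the poset of chains in $Q$. For $K\in\mathbf M$, mark in $\mathrm{Sd}\,K$ the images of the edges $c\subseteq c'$ with $\max c=\max c'$, and the edges $\{0\}\subset\{0,1\}$ coming from marked edges of $K$.

- **(M3)** The last vertex map $\max:\mathrm{Sd}\,K\to K$ is a weak equivalence.

Indeed, cell induction reduces this to $K=(\Delta^q)^\flat$ or $(\Delta^1)^\sharp$. There $i\mapsto[0,i]$ is a section, and (M2) applies to $c\subseteq[0,\max c]$.

**Enriched categories** [HTT, A.3.2.4]. The category $\mathbf{Cat}_{\mathbf M}$ is a left proper combinatorial model category. Its weak equivalences are the functors inducing equivalences of $\mathrm{Ho}\,\mathbf M$-enriched categories, and they are closed under filtered colimits. Its cofibrations are generated by adjoining an object and by freely attaching a monomorphism $A\to B$ to a mapping object.

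**Smith's theorem** [HTT, A.2.6.12–13]. We use the following form. Let $U$ be a colimit-preserving functor from a presentable category to a left proper combinatorial model category whose weak equivalences are closed under filtered colimits. Let $I$ be a set of maps sent by $U$ to cofibrations. Suppose $U$ sends every map with the right lifting property against $I$ to a weak equivalence. Then the source has a left proper combinatorial model structure with generating cofibrations $I$ and weak equivalences detected by $U$.

**The functor $\mathfrak C$** [DS1]. We use the same notation for the scaled and unscaled adjunctions. For a poset $G$, the mapping object $\mathfrak CG(a,b)$ is the poset of chains from $a$ to $b$, and composition is union.

For $p\ge1$, the map $\mathfrak C\partial\Delta^p\to\mathfrak C\Delta^p$ freely attaches the cube $\mathfrak C\Delta^p(0,p)$ along its boundary. Therefore:

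- **(F)** The category $(\mathfrak CX)_k$ is free. Its generators are the pairs consisting of a nondegenerate $p$-simplex of $X$, with $p\geq1$, and a flag $\{0,p\}=S_0\subseteq\dots\subseteq S_k=[p]$.

In particular, let $L$ be a subcomplex of a poset. A simplex of $\mathfrak CL(a,b)$ is a flag $c_0\subseteq\dots\subseteq c_k$ of chains from $a$ to $b$ such that the part of $c_k$ between any two consecutive elements of $c_0$ is a simplex of $L$.

A scaled simplicial set has a set of *thin* triangles, including the degenerate ones. The marked edges of $\mathfrak CX$ are generated under composition by the edges $\{0,2\}\subset\{0,1,2\}$ of thin triangles. A triangle of $NC$ is thin when this edge is marked in $C$. Making a triangle thin attaches $(\Delta^1)^\flat\to(\Delta^1)^\sharp$, so $\mathfrak C$ sends all monomorphisms to cofibrations.

## 3. Necklaces and thickenings

A *necklace* is a pair $T=([n],J)$ with $n\ge0$ and $\{0,n\}\subseteq J\subseteq[n]$. Its *beads* are the intervals between consecutive elements of $J$. We regard $T$ as the subcomplex of $\Delta^n$ formed by its beads, or as a point if $n=0$. A map $f:([n],J)\to([n'],J')$ is an endpoint-preserving simplicial map. Equivalently, it is an endpoint-preserving monotone map with $J'\subseteq f(J)$ [LM, Proposition 3.4]. Put
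$$P_T=\mathfrak CT(0,n)=\{S: J\subseteq S\subseteq[n]\}.$$

**Definition.** A *thickening* is a functor $T\mapsto Z_T$ from necklaces to posets, with a natural monotone map $v:Z_T\to P_T$, satisfying the following condition. If we mark the edges of $Z_T$ on which $v$ is constant, then $v:Z_T\to P_T^\flat$ is a weak equivalence.

For example, $\mathrm{Sd}\,P_T$ is a thickening by (M3).

Fix $X\in\mathbf{Sc}$ and vertices $x,y$, and put $F=\mathfrak CX(x,y)$. For a thickening $Z$, let
$$|Z|=\operatorname*{hocolim}_{\sigma:T\to X}Z_T\in\mathbf M,$$
where $\sigma$ ranges over the category of necklaces in $X$ from $x$ to $y$.

**Lemma 1.** *The maps $\mathfrak C\sigma\circ v$ induce a weak equivalence $|Z|\to F^\flat$. Consequently $|Z|\to F$ is an epimorphism in $\mathrm{Ho}\,\mathbf M$, and every map $Z\to Z'$ of thickenings over $P$ induces a weak equivalence $|Z|\to|Z'|$.*

*Proof.* We use the flag argument of [DS1]. We may assume $Z=P$. Fix $k$. The homotopy colimit of the sets $(P_T)_k$ is the nerve of the category of triples $(T,\sigma,S_0\subseteq\dots\subseteq S_k)$. We claim that the triples representing a given $z\in F_k$ form a contractible category.

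Call a triple *flanked* if $S_0=J$ and $S_k=[n]$. The inclusion of the flanked triples has a right adjoint, which replaces $T$ by $(S_k,S_0)$.

A map between flanked triples sends each bead onto a bead or a point. By the Eilenberg–Zilber lemma, applied bead by bead, each flanked triple has a unique map to a flanked triple whose beads are nondegenerate in $X$. By (F), exactly one triple of the latter kind represents $z$. It is therefore terminal among the flanked triples representing $z$. This proves the claim.

Thus $F$ is the homotopy colimit of the $P_T$ when all are viewed as levelwise discrete simplicial spaces. Now apply
$$\rho(B)=\int^k B_k^\sharp\times(\Delta^k)^\flat .$$
This functor is left Quillen for the Reedy model structure, because $(\Delta^\bullet)^\flat$ is Reedy cofibrant. It sends a levelwise discrete $K$ to $K^\flat$. This proves the first assertion. The others follow from (M1) and two-out-of-three. ∎

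To recognize thickenings we use the usual prism homotopy. Let $Z$ be a set of chains in a finite poset, ordered by inclusion, with a monotone map $v:Z\to P_T$. For $Z'\subseteq Z$, consider the monotone maps $Z'\to Z$ that preserve $v$. Let $\sim$ be the equivalence relation on them generated by pointwise inclusion. By (M2):

> **(∗)** If $v$ has a monotone section $\iota$ with $\mathrm{id}_Z\sim\iota v$, then $v$ is a weak equivalence.

**Lemma 2.** *Suppose the chains of $Z'$ lie in a subposet $G$. Let $\phi:G\to G$ be monotone, with $g\le\phi(g)$ for all $g$. Call $c'\cup\phi(c'')$ a hybrid of $c$ if $c=c'\cup c''$ and every element of $c'$ is $\le$ every element of $c''$. If all hybrids of each $c\in Z'$ lie in $Z$ and have value $v(c)$, then $(c\mapsto c)\sim(c\mapsto\phi(c))$.*

*Proof.* List $G$ as $e_1,\dots,e_m$ compatibly with its order. Put
$$h_{i,j}(c)=\{e_a\in c:a\le i\}\cup\{\phi(e_a):e_a\in c,\ a>j\}.$$
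Then $h_{i,i}(c)\subseteq h_{i,i-1}(c)\supseteq h_{i-1,i-1}(c)$, and all three are hybrids. Finally $h_{m,m}(c)=c$ and $h_{0,0}(c)=\phi(c)$. ∎

## 4. The counit: proof of Theorem C

Let $X=NC$. The counit is the identity on objects. Fix $x,y$ and put $F=\mathfrak CX(x,y)$ and $K=C(x,y)$. Let $j:F\to\widehat F$ be a functorial fibrant replacement.

We construct $s:\mathrm{Sd}\,K\to F$ with $\epsilon s=\max$, and then show that $js$ is an epimorphism in $\mathrm{Ho}\,\mathbf M$. The idea is to deform a path in $X$ to its composite by composing longer and longer initial segments.

### 4.1. The map $s$

Let $G$ be a finite poset with least element $\bot$, and let $B\subseteq G$ be upward closed. Write $\mathrm{Ch}(G,B)$ for the poset of chains that contain $\bot$ and meet $B$.

Let $\chi:\mathfrak CG\to C$ be a simplicial functor that sends $\bot$ to $x$ and collapses $\mathfrak CB$ to $y$. Its adjoint $G\to X$ extends to $L=G\cup(B\star\{\infty\})$ by sending $B\star\{\infty\}$ to $y$. Adding $\infty$ to a chain identifies $\mathrm{Ch}(G,B)$ with $\mathfrak CL(\bot,\infty)$. We obtain a simplicial map
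$$\Phi_\chi:\mathrm{Ch}(G,B)\to F,$$
natural in $(G,B,\chi)$.

Consider an edge $c\subset c\cup\{g\}$. If $g>\max c$, its image is degenerate. Otherwise $g$ has neighbours $g^-<g<g^+$ in $c$, and:

> **(†)** The image is marked if $\chi$ sends $\{g^-,g^+\}\subset\{g^-,g,g^+\}$ to a marked edge.

Given a finite poset $Q$ and a map $\kappa:Q\to K$, take $G=\{\bot\}\star Q^{op}$ and $B=Q^{op}$. Define $\chi$ on chains starting at $\bot$ by
$$\chi(\{\bot\}\cup c)=\kappa(\max\nolimits_Q c).$$
This is a functor, because prolonging $c$ in $Q^{op}$ does not change $\max_Qc$. We get maps $\mathrm{Sd}\,Q=\mathrm{Ch}(G,B)\to F$, natural in $\kappa$.

Taking $Q=[q]$, these assemble to a simplicial map $s:\mathrm{Sd}\,K\to F$ with $\epsilon s=\max$. By naturality, the map attached to a general $\kappa$ is $s\circ\mathrm{Sd}\,\kappa$. Each marked edge of $\mathrm{Sd}\,K$ is a composite of marked edges that insert one element. Hence (†) shows that $js$ preserves markings.

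### 4.2. The poset of initial segments

Let $T=([n],J)$ be a necklace. For nonempty $R\subseteq[n]$, write $t(R)=\max R$. Define
$$G_T=\{R: J\cap[0,t(R)]\subseteq R\},$$
$$R\preceq R'\iff t(R)\le t(R')\ \text{ and }\ R'\cap[0,t(R)]\subseteq R .$$
For $T=\Delta^n$, this is the poset $D^n$ used by Abellán García, Dyckerhoff and Stern for their relative 2-nerve [ADS].

The least element of $G_T$ is $\{0\}$. The elements with $t(R)=n$ form an upward closed copy of $P_T^{op}$. Put
$$Z_T=\mathrm{Ch}(G_T,P_T^{op}),\qquad v(c)=\bigcup_{R\in c}R .$$

We need one more poset. Let $Y_T$ consist of the chains $c$ in $P_T^{op}\times[n]$ such that $R\subseteq\mathrm{pr}(c)$ for every $(R,t)\in c$. Here $\mathrm{pr}$ is the projection to $[n]$, and we put $v(c)=\mathrm{pr}(c)$. The monotone map
$$\gamma:P_T^{op}\times[n]\to G_T,\qquad \gamma(R,t)=(R\cap[0,t])\cup\{t\},$$
and the map $\delta(c)=c\cup\{\{0\}\}$ give maps over $P_T$
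$$Y_T\xrightarrow{\ \gamma\ }Z_T\xleftarrow{\ \delta\ }\mathrm{Sd}\,P_T .$$

All of this is natural in $T$ by taking images. The reason is that, for $f$ monotone and $t\in U$, we have $f(U\cap[0,t])=f(U)\cap[0,f(t)]$, and likewise for $[t,n]$.

**Lemma 3.** *$Y$ and $Z$ are thickenings.*

*Proof.* For $Y$, apply Lemma 2 to $\phi(R,t)=(J,t)$. Hybrids stay in $Y_T$ and keep their projection. Since $\phi(c)=\{J\}\times v(c)$, (∗) applies.

For $Z$, put $g_t=(J\cap[0,t])\cup\{t\}$, so that $g_0\prec\dots\prec g_n$. Then $\iota(S)=\{g_t:t\in S\}$ is a section of $v$. For $0\le r\le n$, let
$$G^r=\{R\in G_T: R\cap[0,r)\subseteq J\cup\{t(R)\}\},$$
and let $Z^r\subseteq Z_T$ consist of the chains in $G^r$. Then $Z^0=Z_T$. Also $G^n=\{g_0,\dots,g_n\}$, so $c\subseteq\iota v(c)$ for $c\in Z^n$. By (∗), it suffices to show for $r<n$ that the inclusion $Z^r\to Z_T$ is $\sim$ a map into $Z^{r+1}$.

If $r\in J$, then $Z^r=Z^{r+1}$. Suppose $r\notin J$. Every $R\in G^r$ is comparable with $g_r$: if $t(R)\le r$ then $R=g_{t(R)}$, and otherwise $g_r\preceq R$. So we may first add $g_r$ to every chain $c$ with $r\in v(c)$. This operation is monotone and preserves $v$.

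Next define $\phi:G^r\to G^{r+1}\subseteq G^r$ by $\phi(R)=R\setminus\{r\}$ if $t(R)>r$, and $\phi(R)=R$ otherwise. It is monotone, preserves $t$, and satisfies $R\preceq\phi(R)$. It can remove only $r$ from the union of a chain. But our chains now contain $g_r$ whenever their union contains $r$, and $\phi$ fixes $g_r$. So all their hybrids lie in $Z_T$ and keep their value. Lemma 2 finishes the proof. ∎

### 4.3. The deformation

Define a simplicial functor $\psi:\mathfrak CG_T\to\mathfrak CT$ by $R\mapsto t(R)$ on objects. On a chain $c$ starting at $R$, put
$$\psi(c)=\Big(\bigcup c\Big)\cap[t(R),n].$$
If $c$ ends at $R'$, this is a chain from $t(R)$ to $t(R')$ containing all intermediate points of $J$. It respects composition, because any chain $c'$ starting at $R'$ satisfies $(\bigcup c')\cap[0,t(R')]=R'$. It is natural in $T$.

For a necklace $\sigma:T\to X$ from $x$ to $y$, let $\bar\sigma:\mathfrak CT\to C$ be its adjoint. Applying §4.1 to $\chi=\bar\sigma\psi$ gives
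$$\Phi_\sigma:Z_T\to F,$$
compatibly with maps of necklaces over $X$.

**Lemma 4.**

1. *The map $j\Phi_\sigma$ preserves markings.*
2. *$\Phi_\sigma\delta=s\circ\mathrm{Sd}\,\kappa_\sigma$, where $\kappa_\sigma:P_T\to K$ is induced by $\bar\sigma$.*
3. *$\Phi_\sigma\gamma=\mathfrak C\sigma\circ v$.*

*Proof.* (1) It suffices to treat a marked edge $c\subset c\cup\{R\}$ in which $R$ has neighbours $R^-,R^+$ in $c$. By functoriality of $\psi$, both $\psi\{R^-,R^+\}$ and $\psi\{R^-,R,R^+\}$ equal $v(c)\cap[t(R^-),t(R^+)]$. Apply (†).

(2) For a chain $c$ in $P_T$ we have $\psi(\delta c)=\max c$. Now use naturality of $\Phi$ for the map $\{\bot\}\star P_T^{op}\to G_T$.

(3) Let $c_0\subseteq\dots\subseteq c_k$ be a simplex of $Y_T$, and cut it at the elements of $c_0$. The parts before $\min c_0$ and after $\max c_0$ lie over $0$ and $n$. They contribute identities to both sides.

Let $b$ be the part of $c_k$ between consecutive elements $(R,t)<(R',t')$ of $c_0$. It suffices to show that $\psi\circ\mathfrak C\gamma=\mathfrak C\,\mathrm{pr}$ as functors $\mathfrak Cb\to\mathfrak CT$, for then both sides use the same map $b\to X$.

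Since $J\subseteq R\subseteq\mathrm{pr}(c_0)$, neither $J$ nor $R$ has a point strictly between $t$ and $t'$. In particular $\mathrm{pr}(b)$ is a simplex of $T$. Every $(R'',t'')\in b$ has $R''\subseteq R$, so $R''$ has no such point either. For a chain $d\subseteq b$ starting over $t_1$, it follows that
$$\psi\gamma(d)=\mathrm{pr}(d)\cup\bigcup_{(R'',t'')\in d}\big(R''\cap[t_1,t'']\big)=\mathrm{pr}(d).\qquad∎$$

*Proof of Theorem C.* Work in $\mathrm{Ho}\,\mathbf M$. By Lemma 4(1), the maps $j\Phi_\sigma$ induce $\Phi:|Z|\to\widehat F$. By Lemmas 4(3) and 1, $\Phi|\gamma|$ is an epimorphism. Hence so is $\Phi$.

By Lemma 1, $|\delta|$ is an isomorphism. By Lemma 4(2), $\Phi|\delta|$ factors through $js$. Hence $js$ is an epimorphism.

On the other hand, $\widehat\epsilon\circ js$ is the composite $\mathrm{Sd}\,K\to K\to\widehat K$, which is an isomorphism by (M3). Thus $js$ is an epimorphism with a left inverse, so it is an isomorphism. Therefore $\epsilon$ is a weak equivalence. ∎

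**Corollary 5.** *The unscaled counit $\mathfrak CNC\to C$ is a Dwyer–Kan equivalence for every simplicial category $C$.*

*Proof.* Mark all edges of $C$. Weak equivalences in $\mathbf M$ are weak homotopy equivalences of the underlying simplicial sets. ∎

## 5. Proof of Theorem A

**Lemma 6.** *If $f:X\to X'$ has the right lifting property against all monomorphisms of $\mathbf{Sc}$, then $\mathfrak Cf$ is a weak equivalence.*

*Proof.* The underlying map is a trivial Kan fibration, and a triangle of $X$ is thin exactly when its image is. Choose a section $g$ and a homotopy $h:\Delta^1\times X\to X$ over $X'$ from $gf$ to the identity.

Each edge $h_x:gf(x)\to x$ lies in a fibre of $f$. This fibre is a Kan complex with all triangles thin, so $h_x$ is invertible in the homotopy category of $\mathfrak CX$. It suffices to show that the $h_x$ form a $\mathrm{Ho}\,\mathbf M$-enriched natural transformation $\mathfrak C(gf)\to\mathrm{id}$, since $\mathfrak Cg$ is then inverse to $\mathfrak Cf$.

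Let $W_T=\mathfrak C(\Delta^1\times T)((0,0),(1,n))$. This is the poset of chains in $[1]\times[n]$ from $(0,0)$ to $(1,n)$ whose projection $v(c)$ to $[n]$ contains $J$. The map $v$ has two natural sections,
$$\iota_0(S)=(\{0\}\times S)\cup\{(1,n)\},\qquad \iota_1(S)=\{(0,0)\}\cup(\{1\}\times S).$$
Apply Lemma 2 with $\phi(i,0)=(i,0)$ and $\phi(i,t)=(1,t)$ for $t>0$. Since $\phi(c)\subseteq\iota_1v(c)$, (∗) shows that $W$ is a thickening.

For a necklace $\sigma$ from $x$ to $y$, the map $h\circ(\Delta^1\times\sigma)$ induces $W_T\to\mathfrak CX(gf(x),y)$. Inserting one element in a chain without changing $v$ uses a triangle whose projection to $T$ is degenerate. The image of such a triangle in $X$ is thin. So, after fibrant replacement of the target, we obtain a marked map
$$|W|\to\mathfrak CX(gf(x),y).$$

The maps $|\iota_0|$ and $|\iota_1|$ agree in $\mathrm{Ho}\,\mathbf M$, being sections of the weak equivalence $|W|\to|P|$. Hence the two maps
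$$u\mapsto h_y\circ\mathfrak C(gf)(u)\qquad\text{and}\qquad u\mapsto u\circ h_x$$
agree after composition with $|P|\to\mathfrak CX(x,y)$. That map is an epimorphism by Lemma 1, so they agree. This is the required naturality. ∎

The monomorphisms of $\mathbf{Sc}$ are generated by $\partial\Delta^n_\flat\to\Delta^n_\flat$ and $\Delta^2_\flat\to\Delta^2_\sharp$, where the subscripts denote the minimal and maximal scalings. By Lemma 6, Smith's theorem applies to $\mathfrak C$. It gives the model structure and makes $\mathfrak C$ left Quillen.

The adjoint of $f:X\to NC$ is $\epsilon\circ\mathfrak Cf$. By Theorem C, it is a weak equivalence exactly when $f$ is. This proves Theorem A. ∎

## 6. The Segal models

We use two (∞,1)-categorical theorems.

- **Rezk** [R, Theorem 7.7 and §14]. The universal map from a Segal space to a complete Segal space is fully faithful and essentially surjective. A map of Segal spaces becomes an equivalence on completions exactly when it has these two properties.
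- **Joyal–Tierney** [JT, Theorems 4.11 and 4.12]. The functor $\mathcal E\mapsto\mathrm{Map}([\bullet],\mathcal E)$ identifies $\mathrm{Cat}_\infty$ with complete Segal spaces. Categorical equivalences of simplicial sets, viewed as maps of discrete simplicial spaces, are complete Segal equivalences.

### 6.1. Complete Segal objects

With its injective model structure, $\mathbf B=\mathrm{Fun}(\Delta^{op},\mathbf M)$ presents simplicial objects of $\mathrm{Cat}_\infty$ [HTT, 4.2.4.4]. Such an object $E$ is *Segal* if $E_0$ is an ∞-groupoid and the maps $E_n\to E_1\times_{E_0}\dots\times_{E_0}E_1$ are equivalences. Write $E(x,y)$ for the fibres of $E_1\to E_0^2$.

For Segal $E$, each $E^{(k)}=\mathrm{Map}([k],E_\bullet)$ is a Segal space. Its space of objects is $E_0$, and its mapping spaces are $\mathrm{Map}([k],E(x,y))$. We call $E$ *complete* if $E^{(0)}$ is.

The complete Segal objects are the local objects for a set of maps. The model structure on $\mathbf B$ in Theorem B is the resulting left Bousfield localization. It is left proper and combinatorial, and we call its weak equivalences *local equivalences*. They are closed under filtered colimits, since these are homotopy colimits.

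**Lemma 7.** *If $E$ is complete, so is every $E^{(k)}$. A map $E\to E'$ of Segal objects is a local equivalence exactly when it is an equivalence on each $E(x,y)$ and $E^{(0)}\to E'^{(0)}$ is essentially surjective.*

*Proof.* We first claim that, for Segal $E$, the degeneracy $E^{(0)}\to E^{(k)}$ is an equivalence on spaces of invertible arrows. It has a retraction. On arrows, it includes the components consisting of chains of invertible 2-cells. So it suffices to show that a 2-cell $a:f\Rightarrow g$ with a horizontal inverse $b:f'\Rightarrow g'$ is invertible.

The composite
$$b*a\simeq(bg)\circ(f'a)\simeq(g'a)\circ(bf)$$
is invertible. Whiskering with $f'$ or $g'$ is an equivalence. So $a$ has a left and a right inverse. This proves the claim and the first assertion.

Now let $\widetilde E^{(k)}$ be the completion of $E^{(k)}$. Its space of objects receives a $\pi_0$-surjection from $E_0$, and its path spaces are the spaces of invertible arrows of $E^{(k)}$. By the claim, this space of objects $\widetilde E_0$ is independent of $k$.

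For fixed $n$, the simplicial space $k\mapsto\widetilde E^{(k)}_n$ therefore maps to the constant one $\widetilde E_0^{\,n+1}$. The fibres are the complete Segal spaces $\prod_i\mathrm{Map}([\bullet],E(x_{i-1},x_i))$. The Segal and completeness conditions can be checked on fibres over a constant base. So $\widetilde E$ is a complete Segal object of $\mathrm{Cat}_\infty$.

By the first assertion, $E\to\widetilde E$ is the universal map to such an object. Thus $E\to E'$ is a local equivalence exactly when all the maps $\widetilde E^{(k)}\to\widetilde E'^{(k)}$ are equivalences. Apply Rezk's criterion. ∎

The *$k$-th row* of $X\in\mathbf B$ is the simplicial set $n\mapsto(X_n)_k$.

**Lemma 8.** *Let $f:X\to Y$ in $\mathbf B$ be a categorical equivalence on each row. Suppose that every map from $Y^\flat$ to a fibrant object which inverts the marked edges of $X$ also inverts those of $Y$. Then $f$ is a local equivalence.*

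*Proof.* Let $E$ be fibrant. By the adjunction for $\rho$, the space $\mathrm{Map}(X^\flat,E)$ is the space of maps of bisimplicial spaces $(X_n)_k\to E^{(k)}_n$. Each $E^{(k)}$ is complete, so $\mathrm{Map}(Y^\flat,E)\simeq\mathrm{Map}(X^\flat,E)$ by Joyal–Tierney. The hypothesis says that this equivalence matches the components forming $\mathrm{Map}(Y,E)$ and $\mathrm{Map}(X,E)$. ∎

### 6.2. PreSegal categories

Let $\mathbf{Seg}\subseteq\mathbf B$ consist of the $X$ with $X_0$ discrete. It is presentable and closed under colimits. Write $X(x_0,\dots,x_n)$ for the fibres of $X_n\to X_0^{n+1}$.

The *injective cofibrations* are the monomorphisms. They are generated by the inclusions into finitely generated objects.

The *projective cofibrations* are generated by $\emptyset\to *$ and the monomorphisms $\mathrm{Fr}^nA\to\mathrm{Fr}^nB$, for generating cofibrations $A\to B$ of $\mathbf M$. Here a map $\mathrm{Fr}^nA\to X$ is a choice of $x_0,\dots,x_n$ and a map $A\to X(x_0,\dots,x_n)$.

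Call $f:X\to Y$ a *refinement* if it is surjective on objects and a weak equivalence on every $X(x_0,\dots,x_n)$. A refinement factors as
$$X\to Y\times_{\mathrm{cosk}_0Y_0}\mathrm{cosk}_0X_0\to Y .$$
The first map is a levelwise weak equivalence. The second is a trivial Kan fibration on rows and is surjective on marked edges. By Lemma 8, refinements are local equivalences.

A map with the right lifting property against either class of cofibrations is a refinement. Smith's theorem therefore gives left proper combinatorial model categories $\mathbf{Seg}_{\rm proj}$ and $\mathbf{Seg}_{\rm inj}$, both with the local equivalences as weak equivalences. In particular, the identity $\mathbf{Seg}_{\rm proj}\to\mathbf{Seg}_{\rm inj}$ is a left Quillen equivalence.

The inclusion $\mathbf{Seg}_{\rm inj}\to\mathbf B$ is left Quillen and detects weak equivalences. Its right adjoint sends $E$ to $E\times_{\mathrm{cosk}_0E_0}\mathrm{cosk}_0V$, where $V$ is the set of vertices of $E_0$. For fibrant $E$, the maps $E_n\to E_0^{n+1}$ are fibrations. This pullback is then a Segal object with the same mapping objects as $E$, and its map to $E$ is essentially surjective. By Lemma 7, the counit is a local equivalence. So the inclusion is a left Quillen equivalence.

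### 6.3. Rectification

The nerve $\nu:\mathbf{Cat}_{\mathbf M}\to\mathbf{Seg}$ is given by $\nu C(x_0,\dots,x_n)=\prod_iC(x_{i-1},x_i)$. By Lemma 7, it preserves and reflects weak equivalences.

Its left adjoint $\tau$ takes the fundamental category of each row, with markings generated under composition by the marked edges of $X_1$. It sends projective cofibrations to cofibrations, because $\tau\mathrm{Fr}^nA$ is free on $n$ consecutive copies of $A$.

**Lemma 9.** *For a projective cofibration $X\to Y$, the map $\nu\tau X\sqcup_XY\to\nu\tau Y$ is a local equivalence.*

*Proof.* Passing to retracts, assume $X\to Y$ is a relative cell complex. In each row, it adjoins some vertices and attaches some simplices along their vertices only.

Fix a row. Let $D$ be the fundamental category of that row of $X$, with the new objects adjoined. Let $\Gamma$ be the set of spine edges of the new simplices. The target row is the nerve of $D\langle\Gamma\rangle$, the category obtained by freely adjoining $\Gamma$. The source row is an inner anodyne extension of $ND\cup\Gamma$.

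The mapping objects of
$$\mathfrak C(ND\cup\Gamma)=(\mathfrak CND)\langle\Gamma\rangle$$
are coproducts of finite products of those of $\mathfrak CND$. By Corollary 5, both this simplicial category and $\mathfrak CN(D\langle\Gamma\rangle)$ map by Dwyer–Kan equivalences to $D\langle\Gamma\rangle$. Since $\mathfrak C$ detects categorical equivalences [HTT, 2.2.5.1], our map is a categorical equivalence on rows.

It remains to check the condition on markings in Lemma 8. For Segal $E$, an edge of $E_n$ is invertible when its $n$ spine components are. Every marked edge of $(\nu\tau Y)_1$ is the image of an edge of some $(\nu\tau Y)_n$ whose spine components come from marked edges of $Y_1$. So a map inverting the marked edges of $Y_1$ inverts those of $(\nu\tau Y)_1$, and then those of every $(\nu\tau Y)_n$. ∎

If $X\to Y$ is a trivial projective cofibration, its pushout $\nu\tau X\to\nu\tau X\sqcup_XY$ is a local equivalence. By Lemma 9, $\tau X\to\tau Y$ is then a weak equivalence. So $\tau$ is left Quillen.

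Taking $X=\emptyset$ shows that the unit $Y\to\nu\tau Y$ is a weak equivalence for cofibrant $Y$. Since $\nu$ preserves and reflects weak equivalences, $\tau\dashv\nu$ is a Quillen equivalence.

It also follows that a map is a local equivalence exactly when $\tau$ sends a cofibrant refinement of it to a weak equivalence. This is the definition of projective weak equivalences in [L], so our model structure is Lurie's.

## 7. Subdivision

The left adjoint $\mathfrak F^+$ of the marked relative nerve is a Quillen equivalence from the coCartesian model structure on $\mathbf M_{/N\Delta^{op}}$ to the projective model structure on $\mathbf B$ [HTT, 3.2.5.18]. Hence it is also one to the injective model structure.

Localizing at corresponding sets of maps preserves Quillen equivalences [Hi, 3.3.20]. This gives the model structure on $\mathbf M_{/N\Delta^{op}}$ in Theorem B. Its fibrant objects are the coCartesian fibrations classified by complete Segal objects. The functor $\mathfrak F^+$ remains a left Quillen equivalence. It preserves and reflects weak equivalences, because all objects are cofibrant.

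For $X\in\mathbf{Sc}$, let $\mathrm{sd}^+X$ be the nerve of the opposite of the category of simplices of $X$. An edge $\Delta^m\xrightarrow{u}\Delta^{m'}\to X$ is marked if $u$ has convex image, or if it is the inclusion $\Delta^{\{0,2\}}\subset\Delta^2$ over a thin triangle. The functor $\mathrm{sd}^+$ preserves colimits and monomorphisms.

Put $\mathcal F=\mathfrak F^+\mathrm{sd}^+$ and $\mathcal F'X=\nu((\mathfrak CX)^{co})$. By the definition of $\mathfrak F^+$, the object $(\mathcal FX)_n$ is the nerve of the opposite of the category of diagrams
$$\Delta^n\xrightarrow{a}\Delta^m\xrightarrow{b}X,$$
with the same rule for markings.

For $X=\Delta^r$, define $\alpha:\mathcal FX\to\mathcal F'X$ by sending $(a,b)$ to the sequence of chains $b([a(i-1),a(i)])$, for $1\le i\le n$. This is natural in $[r]$ and $[n]$, so it extends to all $X$ by colimits. It sends marked edges of the first kind to degenerate edges, and those of the second kind to marked edges.

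**Lemma 10.** *The map $\alpha$ is a local equivalence for every $X$.*

*Proof.* First let $X$ be $\Delta^r_\flat$ or $\Delta^2_\sharp$. In degree $n$, the map $\alpha$ has a marked section $\iota$, sending a sequence of chains with union $S$ to $[n]\to S\subseteq[r]$. The natural maps
$$[m]\hookleftarrow[a(0),a(n)]\twoheadrightarrow b([a(0),a(n)])$$
have convex image, and the middle term defines a marked endomorphism of $(\mathcal FX)_n$. By (M2), $\iota\alpha$ is the identity in $\mathrm{Ho}\,\mathbf M$. So $\alpha$ is a levelwise weak equivalence.

Both $\mathcal F$ and $\mathcal F'$ preserve the empty object and filtered colimits. Both also send pushouts along monomorphisms to homotopy pushouts. For $\mathcal F$, this holds because it preserves colimits and monomorphisms. For $\mathcal F'$, it holds because $\mathfrak C$, $co$ and $\nu:\mathbf{Cat}_{\mathbf M}\to\mathbf B$ preserve weak equivalences and induce equivalences of underlying ∞-categories, by §§5–6.

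Induction on dimension and on the number of cells now proves the lemma for finite $X$. Filtered colimits give the general case. ∎

By Lemma 10, $\mathcal F$ preserves weak equivalences and induces an equivalence of homotopy categories, since $\mathcal F'$ does. The same therefore holds for $\mathrm{sd}^+$. As it also preserves colimits and cofibrations, it is a left Quillen equivalence. This completes the proof of Theorem B. ∎
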